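\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=23mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the ascending subgraph decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1987, Alavi, Boals, Chartrand, Erd\H{o}s and Oellermann conjectured that any graph
with $\binom{m+1}{2}$ edges splits into graphs with $1,2,\dots,m$ edges, each of which
embeds in the next. Katsamaktsis, Letzter, Pokrovskiy and Sudakov confirmed this for all
large $m$. We give a short proof of their theorem. It consists of greedy choices and one
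switching argument, and the only result it quotes is the K\H{o}v\'ari--S\'os--Tur\'an
theorem.
\end{abstract}

\section{Introduction}

A \emph{decomposition} of a graph $G$ is a family of subgraphs whose edge sets partition
$E(G)$. In many classical decomposition problems, such as the existence of
designs~\cite{keevash} and Ringel's conjecture~\cite{ringel}, the host is complete and
the parts are specified in advance. If the host is arbitrary, then the parts have to depend
on it, but we may still require them to resemble one another. The following conjecture
is of this kind. Here $F\preceq F'$ means that $F'$ contains a copy of $F$.

\begin{conjecture}[Alavi, Boals, Chartrand, Erd\H{o}s and Oellermann~\cite{alavi}]
\label{conj}
If $e(G)=\binom{m+1}{2}$, then $G$ can be decomposed into graphs
$H_1\preceq\dots\preceq H_m$ with $e(H_i)=i$ for all $i$.
\end{conjecture}

Such a family is called an \emph{ascending subgraph decomposition}. Early work on the
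conjecture dealt with special hosts, including forests (Faudree and
Gould~\cite{faudree-gould}), graphs of maximum degree at most about $m/2$
(Fu~\cite{fu}) and regular graphs (Fu and Hu~\cite{fu-hu}). Ma, Zhou and Zhou~\cite{mzz}
showed that if $G$ is a star forest with at least $m$ edges in each component, then all the
parts can be stars. In 2023, Katsamaktsis, Letzter, Pokrovskiy and Sudakov settled the
conjecture for all but finitely many $m$.

\begin{theorem}[\cite{klps}]\label{thm:main}
There is an $m_0$ such that, for $m\ge m_0$, all graphs with $\binom{m+1}{2}$ edges admit
an ascending subgraph decomposition.
\end{theorem}

Most of their argument concerns graphs of maximum degree $O(m)$. Such a graph is almost
decomposed into isomorphic subgraphs, which are then cut up, rearranged and randomly
trimmed. This uses the Pippenger--Spencer theorem~\cite{pippenger-spencer}, projective
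planes, the theorems of Vizing, K\H{o}nig and Hall, and two concentration inequalities.
The purpose of this paper is to prove Theorem~\ref{thm:main} without any of these tools.

\paragraph{Notation.}
We identify a subgraph with its set of edges, so graphs have no isolated vertices. Stars
and matchings are allowed to be empty. An edge or subgraph \emph{meets} a vertex set $U$
if it has a vertex in $U$, and \emph{avoids} $U$ otherwise. We write
$[n]=\{1,\dots,n\}$.

\paragraph{Outline of the proof.}
In Section~\ref{sec:reduction} we reduce the problem to graphs of linear maximum degree.
The plan of this reduction is that of~\cite{klps}: delete the vertices of very high
degree, decompose what remains, and return the deleted edges as one star in each part.
We give a shorter version of it.

The main simplification is in the case of linear maximum degree. We set aside a reserve
of small maximum degree, and grow all the parts simultaneously from the other edges. In
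each round, every unfinished part receives a new component. This is a copy of $K_2$,
$K_{1,s}$ or $K_{s,s}$, the same for all parts, where $s$ is a large constant. A part stops
growing, possibly in the middle of a component, when it reaches its intended size. We use
a vertex of high degree only if we use $s$ edges at it. Consequently the vertices of an
unfinished part touch very few edges of the host, and the components can be chosen
greedily until little more than the reserve is left (Lemma~\ref{lem:greedy}). The
unfinished parts are then isomorphic, and we complete each of them with a star and a
matching. A single switch of two edges shows that this uses up every remaining edge
(Lemma~\ref{lem:finish}).

The three shapes of components, and the use of an ascending sequence of stars to lower the
maximum degree of a remainder, also come from~\cite{klps}. Repeatedly removing a subgraph
common to several graphs is a method of Chung, Erd\H{o}s, Graham, Ulam and
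Yao~\cite{ceguy} (see also~\cite{ceg}), and the switch is of a type familiar from graph
packing, as in Sauer and Spencer~\cite{sauer-spencer}.

\section{Reducing to linear maximum degree}\label{sec:reduction}

We first prove a lemma on partitions of integers, which amounts to decomposing a union of
stars. We then use it to deduce Theorem~\ref{thm:main} from the case of linear maximum
degree.

\subsection{Partitions with prescribed sums}

The next lemma is a variant of \cite[Theorem~3]{klps}. As in that paper, we group the
integers into pairs with equal sums, and break a few pairs to correct residues.

\begin{lemma}\label{lem:numbers}
Let $k\ge1$ and $r\ge 12k$ be integers. Let $a_1,\dots,a_k$ be integers with sum
$\binom{r+1}{2}$ such that $a_j\ge 24j$ for all $j$. Then $[r]$ has a partition into sets
$A_1,\dots,A_k$ whose sums are $a_1,\dots,a_k$, respectively.
\end{lemma}

\begin{proof}
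Sorting preserves the hypotheses, so assume that $a_1\le\dots\le a_k$. Let $N$ be the odd
member of $\{r,r+1\}$. Partition $[r]$ into \emph{blocks} with sum $N$: the pairs
$\{x,N-x\}$ with $1\le x<N/2$, together with $\{N\}$ if $N=r$.

Put $c_j=\lfloor a_j/(3N)\rfloor$. These numbers are non-decreasing and their sum is at
least $r/6-k\ge k$, so $c_{j+1}+\dots+c_k\ge k-j$ for every $j$. Hence, for
$j=k-1,\dots,1$ in turn, we can choose an index $\pi(j)\in\{j+1,\dots,k\}$ so that no
index $l$ is chosen more than $c_l$ times.

Start with $A_1,\dots,A_k$ empty, and call $a_j-\sum_{x\in A_j}x$ the \emph{deficit} of
$A_j$. For $j=1,\dots,k-1$ in turn, let $b$ be the current deficit of $A_j$. If $N\mid b$,
do nothing. Otherwise, choose $x,y\in[N-1]$ from two different unused blocks, with
\[
  x+y\equiv b \pmod N \qquad\text{and}\qquad x+y\le b.
\]
Put $x$ and $y$ into $A_j$, and put $N-x$ and $N-y$ into $A_{\pi(j)}$.

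Let us check that this choice is possible. Before step $j$, the set $A_j$ has received at
most $2c_j$ numbers, each smaller than $N$, so $b\ge a_j/3\ge 8j$. Also $N\ge 8j$. For each
$x\in[8j-1]$, let $y$ be the least non-negative residue of $b-x$ modulo $N$. Then
$x+y\le b$, and different values of $x$ give different values of $y$. At most $4(j-1)$
numbers have been used, which rules out at most $8(j-1)$ values of $x$. The cases $y=0$
and $y=x$ each rule out at most one more, as $N$ is odd. Finally, $x+y\ne N$ because
$N\nmid b$. So some $x$ is suitable.

At the end, the deficits of $A_1,\dots,A_{k-1}$ are non-negative multiples of $N$, and the
deficit of $A_k$ is at least $a_k/3$. The deficits add up to $N$ times the number of
unused blocks. Thus the deficit of $A_k$ is also a multiple of $N$, and we finish by
distributing the unused blocks.
\end{proof}

\subsection{Proof of the main theorem}

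We need to handle graphs with any number of edges. The \emph{height} $h(G)$ of a graph $G$
is the least integer $n\ge0$ with $e(G)\le\binom{n+1}{2}$. A sequence $(F_1,\dots,F_n)$ is
\emph{ascending} if, with $F_0$ denoting the empty graph,
\[
  F_{i-1}\preceq F_i \quad\text{and}\quad e(F_i)\le e(F_{i-1})+1
  \qquad\text{for all } i\in[n].
\]
In particular $e(F_i)\le i$. The following lemma is proved in Section~\ref{sec:linear}.

\begin{lemma}\label{lem:linear}
There is an $n_0$ such that every graph $G$ with height $n\ge n_0$ and
$\Delta(G)\le 24n$ can be decomposed into an ascending sequence of $n$ graphs.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:linear}]
Let $m\ge 2n_0^2$ and $e(G)=\binom{m+1}{2}$. As long as the current graph has a vertex
whose degree exceeds $24$ times the current height, delete the star formed by all edges at
this vertex. Each deletion lowers the height by at least $24$. Indeed, if the height is
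$h$, then $24h<\binom{h+1}{2}$, so $h\ge48$, and we delete more than
$h+(h-1)+\dots+(h-23)$ edges.

Let $S_k,\dots,S_1$ be the deleted stars, in order of deletion. Let $G_0$ be the final
graph and let $n=h(G_0)$. Then $\Delta(G_0)\le24n$, no centre of a deleted star lies in
$G_0$, and $h(G_0\cup S_1\cup\dots\cup S_j)\ge n+24j$. It follows that
\[
  m\ge n+24k \qquad\text{and}\qquad e(S_j)\ge 24j \quad\text{for } j\in[k].
\]
If $k=0$, then Lemma~\ref{lem:linear} applies to $G$ and gives $m$ parts, of which the
$i$th must have exactly $i$ edges. So assume that $k\ge1$.

Decompose $G_0$ into an ascending sequence $(F_{r+1},\dots,F_m)$ as follows. If $n\ge n_0$,
use Lemma~\ref{lem:linear}, so that $r=m-n\ge24k$. Otherwise use single edges, so that
$r=m-e(G_0)\ge m-n_0^2\ge m/2$. In both cases $r\ge12k$. Let $F_1,\dots,F_r$ be empty, and
put $s_i=i-e(F_i)$. The sequence $s_1,\dots,s_m$ is non-decreasing, it begins with
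$1,\dots,r$, and its sum is $e(S_1)+\dots+e(S_k)$.

We now decompose $S_1\cup\dots\cup S_k$ into stars $T_1,\dots,T_m$ such that $T_i$ has $s_i$
edges and avoids $V(F_i)$. We first choose $T_m,\dots,T_{r+1}$, in this order, making sure
that each $S_j$ keeps at least $24j$ unused edges. When we come to $T_i$, the number of
unused edges is
\[
  s_1+\dots+s_i\ \ge\ \binom{r+1}{2}+(i-r)r\ \ge\ \frac{ri}{2}\ \ge\ 6ki,
\]
so some $S_j$ has at least $6i$ of them. Its centre is not in $F_i$, and at most $2i$ of
its leaves are. We can therefore choose $T_i$ among its unused edges, and this leaves it
with at least $5i\ge60k\ge24j$ unused edges. Once $T_{r+1}$ has been chosen, exactly
$\binom{r+1}{2}$ edges remain. By Lemma~\ref{lem:numbers}, they can be split into stars
$T_1,\dots,T_r$ with $1,\dots,r$ edges.

The graphs $H_i=F_i\cup T_i$ decompose $G$, and $e(H_i)=i$. These unions are
vertex-disjoint, $F_i\preceq F_{i+1}$ and $T_i\preceq T_{i+1}$. Hence $H_i\preceq H_{i+1}$.
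\end{proof}

\section{Two packing lemmas}\label{sec:lemmas}

Let $G$ have height $n\ge1$, and put $u=e(G)-\binom n2\in[n]$. As in~\cite{klps}, we aim
for parts with $t_1,\dots,t_n$ edges, where
\[
  t_i=\begin{cases} i & \text{if } i\le u,\\ i-1 & \text{if } i>u.\end{cases}
\]
We call $(t_1,\dots,t_n)$ the \emph{profile} of $G$, and set $t_0=0$. The sum of the
profile is $e(G)$. All the differences $t_i-t_{i-1}$ equal $1$, except that one of them may
equal $0$.

\subsection{Growing the parts greedily}

Throughout this subsection, $\eps>0$ is fixed, $n$ is sufficiently large in terms of
$\eps$, and $G$ is a graph with height $n$, profile $(t_1,\dots,t_n)$ and
$\Delta(G)\le24n$. Call a subgraph $F\subseteq G$ \emph{light} if
\[
  d_G(v)\le \eps n\cdot d_F(v)\qquad\text{for all } v\in V(F).
\]
A union of light subgraphs is light. We shall use two further properties.

\begin{observation}\label{obs:light}
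If $F$ is light and $e(F)\le n$, then at most $2\eps n^2$ edges of $G$ meet $V(F)$.
Moreover, in any family of edge-disjoint light subgraphs, each vertex lies in at most
$\eps n$ members.
\end{observation}

\begin{proof}
For the first statement, $\sum_{v\in V(F)}d_G(v)\le\eps n\cdot 2e(F)$. For the second, each
member containing $v$ uses at least a $1/(\eps n)$ fraction of the edges at $v$.
\end{proof}

The next theorem is the one external result that we need.

\begin{theorem}[K\H{o}v\'ari, S\'os and Tur\'an~\cite{kst}]\label{thm:kst}
For each fixed $s$, a graph with at most $N$ vertices and no copy of $K_{s,s}$ has
$O(N^{2-1/s})$ edges.
\end{theorem}

\begin{lemma}\label{lem:greedy}
For every $R_0\subseteq G$, there are an integer $q\ge0$ and edge-disjoint subgraphs
$F_1\preceq\dots\preceq F_n$ of $G\setminus R_0$ such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
  \item $e(F_i)=\min\{t_i,q\}$ for all $i$;
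  \item $F_i$ is light whenever $t_i>q$;
  \item at most $9\eps n^2$ edges of $G\setminus R_0$ lie in none of the $F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex \emph{large} if its degree in $G$ exceeds $\eps n$. There are at most
$(n+1)/\eps$ large vertices. The \emph{type} of an edge is its number of large ends. Let
$s=\lceil24/\eps\rceil$. A \emph{piece} of type $0$, $1$ or $2$ is, respectively,
\begin{itemize}[nosep]
  \item a single edge with no large end;
  \item a copy of $K_{1,s}$ whose centre is large and whose leaves are not;
  \item a copy of $K_{s,s}$ all of whose vertices are large.
\end{itemize}
Every piece is light, since its large vertices have degree $s$ in it and
$\eps ns\ge\Delta(G)$. Furthermore, any set of at least $\eps n^2/2$ edges of one type
contains a piece of that type. This is trivial for type $0$. As there are only $O(n)$ large
vertices, it follows from the pigeonhole principle for type $1$, and from
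Theorem~\ref{thm:kst} for type $2$.

Choose $q$ and edge-disjoint graphs $F_1\preceq\dots\preceq F_n$ in $G\setminus R_0$ that
satisfy (i) and (ii) and cover as many edges as possible. (One candidate is $q=0$ with all
$F_i$ empty.) Suppose that (iii) fails. Then $t_n>q$, since otherwise all of $G$ would be
covered, and $G\setminus R_0$ has a set $E$ of more than $3\eps n^2$ uncovered edges of one
type. Let $K\in\{K_2,K_{1,s},K_{s,s}\}$ be the shape of the pieces of this type.

For each $i$ with $t_i>q$ in turn, choose a piece $P_i\subseteq E$ that avoids $V(F_i)$
and is edge-disjoint from the pieces chosen before it. This is possible because, by (ii)
and Observation~\ref{obs:light}, the number of available edges is at least
\[
  3\eps n^2-2\eps n^2-s^2n\ \ge\ \eps n^2/2 .
\]
Fix an ordering of $E(K)$, and transfer it to each $P_i$ by an isomorphism. For every $i$
with $t_i>q$, add to $F_i$ the first $\min\{t_i-q,\,e(K)\}$ edges of $P_i$.

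The graph added to $F_i$ is vertex-disjoint from $F_i$, and it embeds in the graph added to
$F_{i+1}$. So we still have $F_1\preceq\dots\preceq F_n$. Conditions (i) and (ii) now hold
with $q+e(K)$ in place of $q$, since $F_i$ receives the whole of $P_i$ whenever
$t_i>q+e(K)$. More edges are covered than before, which is a contradiction.
\end{proof}

\subsection{Finishing with stars and matchings}

The following lemma will absorb everything that the greedy process leaves behind.

\begin{lemma}\label{lem:finish}
Let $d\ge1$ and $\ell\ge100d$ be integers. Let $R$ be a graph of height $\ell$ with a
decomposition $(R_0,R_1)$, and let $U_1,\dots,U_\ell$ be sets of vertices. Suppose that
\begin{enumerate}[label=\textup{(\alph*)},nosep]
  \item $\Delta(R_0)\le d$ and $e(R_1)\le d^2/2$;
  \item each vertex lies in $U_i$ for at most $d$ indices $i$;
  \item for each $i$, at most $d^2$ edges of $R$ meet $U_i$.
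\end{enumerate}
Then, after reordering the sets $U_i$, we can decompose $R$ into an ascending sequence
$(B_1,\dots,B_\ell)$ such that $B_i$ avoids $U_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $(t_1,\dots,t_\ell)$ be the profile of $R$. Each $B_i$ will be the vertex-disjoint
union of a star $T_i$ and a matching $M_i$, with $t_i$ edges in total.

\medskip\noindent\emph{The stars.}
Let $p\ge0$ be the largest integer such that, after reordering the sets, $R_1$ contains
edge-disjoint stars $S_1,\dots,S_p$, where $S_j$ has $j$ edges and avoids $U_{\ell-p+j}$.
By (a) we have $p(p+1)\le d^2$, so $p<d$.

We claim that $R_1\setminus\bigcup_j S_j$ has maximum degree less than $2d$. Suppose that
a vertex $v$ has a set $X$ of $2d$ neighbours in this graph. By (b), at least
$\ell-p-d\ge2d$ of the sets $U_1,\dots,U_{\ell-p}$ do not contain $v$. Also by (b),
$\sum_i|U_i\cap X|\le2d^2$, so one of these sets contains at most $d$ vertices of $X$. It is
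therefore avoided by a star $S_{p+1}$ formed by $p+1\le d$ edges from $v$ to $X$. Moving
this set to the end of the order contradicts the maximality of $p$, and the claim follows.

Let $b=t_{\ell-p}$. For $j\in[p]$ we have $t_{\ell-p+j}-b\in\{j-1,j\}$. Delete at most one
edge from $S_j$ to obtain a star $T_{\ell-p+j}$ with this number of edges. Let
$T_1,\dots,T_{\ell-p}$ be empty, and let $R'=R\setminus\bigcup_iT_i$. Writing
$b_i=\min\{t_i,b\}$, we have $e(T_i)=t_i-b_i$ for all $i$, and
\[
  \Delta(R')\le d+2d+p\le4d,\qquad\qquad
  \sum_{i=1}^{\ell} b_i=e(R')\ge\binom{\ell}{2}-\frac{d^2}{2}\ge\frac{\ell^2}{3}.
\]

\medskip\noindent\emph{The matchings.}
Choose edge-disjoint matchings $M_1,\dots,M_\ell\subseteq R'$, where $M_j$ has at most $b_j$
edges and avoids $U_j\cup V(T_j)$, so as to cover as many edges as possible. We show that
they cover $R'$. Suppose that an edge $g$ of $R'$ is uncovered. Then $e(M_i)<b_i$ for some
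$i$. For each $j$, put
\[
  W_j=U_j\cup V(T_j)\cup V(M_j),
\]
and call $j$ \emph{blocked} if $g$ meets $W_j$.

Each vertex lies in at most $d+p+4d\le6d$ of the sets $W_j$. So at most $12d$ indices are
blocked, and their matchings contain at most $12d\ell$ edges in total. Next,
$T_i\cup M_i$ has at most $2\ell$ vertices, so by (c) at most $d^2+8d\ell$ edges of $R'$
meet $W_i$. Since
\[
  12d\ell+d^2+8d\ell\ \le\ 21d\ell\ <\ \ell^2/3\ \le\ e(R'),
\]
some edge $f$ of $R'$ avoids $W_i$ and lies in no matching with a blocked index. If $f$ is
uncovered, add it to $M_i$. Otherwise $f\in M_j$ for an unblocked $j\ne i$. In this case,
move $f$ from $M_j$ to $M_i$, and add $g$ to $M_j$. Either way we obtain a permitted family
of matchings covering one more edge, a contradiction.

Thus $e(M_i)=b_i$ for all $i$, and the graphs $B_i=T_i\cup M_i$ decompose $R$. Each $B_i$
has $t_i$ edges and avoids $U_i$. Both $e(T_i)$ and $e(M_i)$ are non-decreasing in $i$, so
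$(B_1,\dots,B_\ell)$ is ascending.
\end{proof}

\section{Decomposing graphs of linear maximum degree}\label{sec:linear}

It remains to choose the reserve and combine the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $n$ be large, and let $(t_1,\dots,t_n)$ be the profile of $G$. Put $\eps=10^{-14}$ and
$d=\lfloor10^{-6}n\rfloor$, so that
\begin{equation}\label{eq:constants}
  \eps n\le d\qquad\text{and}\qquad 9\eps n^2\le d^2/2 .
\end{equation}
Each edge of $G$ is adjacent to fewer than $48n$ others, so we can greedily partition
$E(G)$ into $48n$ matchings. Let $R_0$ be the union of the $d$ largest of them. Then
$\Delta(R_0)\le d$, and
\[
  e(R_0)\ \ge\ \frac{d}{48n}\binom n2\ \ge\ \frac{dn}{100}\ \ge\ (100d)^2 .
\]

Let $q$ and $F_1,\dots,F_n$ be given by Lemma~\ref{lem:greedy}. Put
$R=G\setminus\bigcup_iF_i$, which contains $R_0$, and put $R_1=R\setminus R_0$. Let $\ell$
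be the number of indices $i$ with $t_i>q$. As $R$ is non-empty, we have $\ell\ge1$. The
profile rises in steps of at most $1$, so $t_{n-\ell}=q$, and
\[
  e(R)=\sum_{j=1}^{\ell}\,(t_{n-\ell+j}-t_{n-\ell}).
\]
The first term of this sum is $1$, and the $j$th is $j-1$ or $j$. Hence
$\binom{\ell}{2}<e(R)\le\binom{\ell+1}{2}$, that is, $R$ has height $\ell$. Also
$\ell^2\ge e(R)\ge e(R_0)$, so $\ell\ge100d$.

For $j\in[\ell]$, let $U_j=V(F_{n-\ell+j})$. We verify the hypotheses of
Lemma~\ref{lem:finish}. Condition (a) follows from the choice of $R_0$,
Lemma~\ref{lem:greedy}(iii) and~\eqref{eq:constants}. The graphs
$F_{n-\ell+1},\dots,F_n$ are light and edge-disjoint, so (b) and (c) follow from
Observation~\ref{obs:light} and~\eqref{eq:constants}.

These $\ell$ graphs have $q$ edges each and form a chain under $\preceq$. They are
therefore isomorphic, and we are free to reorder them. Lemma~\ref{lem:finish} now
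decomposes $R$ into an ascending sequence $(B_1,\dots,B_\ell)$ in which $B_j$ is
vertex-disjoint from $F_{n-\ell+j}$. Since $(F_1,\dots,F_n)$ is ascending and
$e(F_i)=q$ for $n-\ell\le i\le n$, the sequence
\[
  \bigl(F_1,\ \dots,\ F_{n-\ell},\ F_{n-\ell+1}\cup B_1,\ \dots,\ F_n\cup B_\ell\bigr)
\]
is ascending. It decomposes $G$, as required.
\end{proof}

\section{Concluding remarks}

In the decomposition that we construct, every component of every part is a star or a
subgraph of $K_{s,s}$, where $s$ is an absolute constant. Faudree, Gy\'arf\'as and
Schelp~\cite{fgs} conjectured that the parts can always be star forests; see Aroca and
Llad\'o~\cite{aroca-llado} for a class of bipartite graphs where this holds. In our proof,
components other than stars arise only from the pieces of type $2$ in
Lemma~\ref{lem:greedy}. These pieces cannot simply be replaced by stars, because a star
with a large leaf is not light.

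The same pieces are the reason that our value of $m_0$ is enormous, as we apply
Theorem~\ref{thm:kst} with $s$ of order $10^{15}$. We have not optimised the constants, and
a proof of Conjecture~\ref{conj} for every $m$ seems to need a different idea.

\end{document}
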